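\documentclass[12pt]{iopart}
\usepackage{iopams}

\begin{document}

\title[]{Removing the spatial mode penalty of an all-cavity quantum memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the control and probe fields of a cavity-based $\Lambda$-type memory share one transverse mode, simulations have found efficiencies well below those for a uniform control. We show analytically that this penalty is due to the choice of control waveform. For any mode profile, ensemble shape and signal pulses, the supremum of the efficiency over waveforms equals that for a uniform control. For long pulses it is $[2C/(1+2C)]^2$, with $C$ the cooperativity. We also solve the usual slow resonant protocol. In a Gaussian mode and at large $C$, it exploits at best a fraction $0.648$ of the available cooperativity, and its loss in a wide ensemble falls only as $2/\ln C$. Our optimal waveforms use very short pulses, but a smooth two-tone control already retains three quarters of the cooperativity. For published ion Coulomb crystal parameters, the long-pulse efficiency of a wide crystal is at least $0.921$ with two tones and has supremum $0.943$. The values reported previously are $0.667$ for a wide crystal and $0.914$ at the best radius.
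\end{abstract}

\section{Introduction}

Quantum networks require memories that absorb a light pulse and release it on demand with little loss~\cite{lvovsky09,hammerer10}. An ensemble of $\Lambda$ atoms in an optical cavity can do this through electromagnetically induced transparency (EIT) or a Raman transition~\cite{lukin00,dantan04,gorshkov07}. If the control field is uniform over the atoms, the best total efficiency for long pulses is $[2C/(1+2C)]^2$, where $C$ is the cooperativity~\cite{gorshkov07}. This theory has since been extended to short pulses~\cite{kollath24}.

Ion Coulomb crystals couple strongly to a cavity field~\cite{herskind09}, and have displayed EIT in an \textit{all-cavity} geometry, in which the control field occupies the same mode as the probe~\cite{albert11,dantan12,albert17}. The control is then far from uniform. Zangenberg, Dantan and Drewsen~\cite{zdd} simulated storage and retrieval in this geometry with smooth resonant pulses. For a wide crystal with $C\simeq16.7$, they found that the efficiency drops from $0.943$ to $0.667$. Shrinking the crystal to about the mode waist raised it to $0.914$. To our knowledge this remains the best result for the geometry. Related studies of nonuniform driving concern the inversion pulses of photon echo memories~\cite{demeter15,hanamura26,chan26}.

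In this paper we determine the optimal efficiency of the all-cavity memory, and find that it coincides with the optimum for a uniform control. We then solve the protocol of~\cite{zdd}, which explains its optimal radius and shows that its loss in a wide crystal is logarithmic in $C$. Finally, we give a smooth protocol that surpasses it without any matching of the radius. We borrow three tools: the design of a control field from a prescribed trajectory~\cite{vasilev10,kollath24}, the Fourier synthesis of composite pulses~\cite{li06,pryor07}, and the cancellation of a light shift by a second field~\cite{kaplan02,haeffner03}.

Section~\ref{sec:model} presents the theory. The model is set up in secs.~\ref{sec:description} and~\ref{sec:equations}, arbitrary waveforms are optimized in sec.~\ref{sec:general}, and slow controls are treated in secs.~\ref{sec:slow}--\ref{sec:raman}. Section~\ref{sec:results} applies the results to ion crystals in the TEM$_{00}$ and Laguerre-Gauss modes, and sec.~\ref{sec:conclusion} concludes.

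\section{Theoretical model}\label{sec:model}

\subsection{Description of the model}\label{sec:description}

We use the model of~\cite{zdd}, with detunings added. The atoms start in the ground state $|1\rangle$. The probe field $a$ of a lossless single-ended cavity drives $|1\rangle\to|3\rangle$ with coupling $g\Psi_p(r)$. The control drives $|2\rangle\to|3\rangle$ with Rabi frequency $\Omega(t)\Psi_c(r)$. The profiles are real and $|\Psi_c|\le1$. The cavity field and the optical dipole decay at rates $\kappa$ and $\gamma$, and are detuned from the probe carrier by constants $\delta$ and $\Delta$. The ground state coherence does not decay, and the probe is treated to first order. We write
\begin{equation}
N=\sum_k\Psi_p(r_k)^2,\qquad g_N=g\sqrt N,\qquad c=2C=\frac{g_N^2}{\kappa\gamma}.
\end{equation}

The geometry enters only through the distribution of the control intensity $x_k=\Psi_c(r_k)^2$. We define the average
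\begin{equation}
\langle F\rangle=\frac1N\sum_k\Psi_p(r_k)^2F(x_k),\qquad \|F\|^2=\langle|F|^2\rangle,
\end{equation}
with an integral in place of the sum for a continuous medium. Our only assumption is that $x=0$ has zero weight, which is automatic when $\Psi_c=\Psi_p$. The \textit{extended} control field of~\cite{zdd} is the case $x\equiv1$.

\subsection{Equations of motion and energy balance}\label{sec:equations}

Write the atomic coherences as $\sigma_{13}^{(k)}=\Psi_p(r_k)P(x_k)/\sqrt N$ and $\sigma_{12}^{(k)}=\pm\Psi_p(r_k)S(x_k)/\sqrt N$, with the sign of $\Psi_c(r_k)$. Then
\begin{eqnarray}
\dot a=-(\kappa+i\delta)a+ig_N\langle P\rangle+\sqrt{2\kappa}\,a_{in},\label{eq:a}\\
\dot P=-(\gamma+i\Delta)P+ig_Na+i\Omega\sqrt x\,S,\label{eq:P}\\
\dot S=i\Omega^*\sqrt x\,P,\qquad a_{out}=\sqrt{2\kappa}\,a-a_{in}.\label{eq:S}
\end{eqnarray}
Let $z=(a,P,S)$ and $\|z\|^2=|a|^2+\|P\|^2+\|S\|^2$. We denote by $M$ the bounded operator for which $\dot z=-Mz$ when $\Omega=a_{in}=0$.

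A normalized pulse $f_w$ is written during a finite window, starting from $z=0$. The control then stays off until $a$ and $P$ have decayed. In a second window the spin wave is read out with $a_{in}=0$. The efficiency into a normalized output mode $f_r$ is
\begin{equation}
\eta(f_w,f_r)=\left|\int_r f_r^*\,a_{out}\,dt\right|^2 .
\end{equation}
Its maximum over $f_r$ is the total efficiency $\eta_{tot}$ of~\cite{zdd}. Admissible controls are arbitrary bounded complex functions $\Omega(t)$.

The equations imply the energy balance
\begin{equation}\label{eq:energy}
\frac{d}{dt}\|z\|^2=|a_{in}|^2-|a_{out}|^2-2\gamma\|P\|^2 .
\end{equation}
This controls the error of any approximate solution. Suppose that $\tilde z$ has the same initial value as $z$, and solves \eref{eq:a}--\eref{eq:S} up to an additive residual $\mathcal R(t)$ and finitely many jumps. The calculation leading to \eref{eq:energy}, applied to $z-\tilde z$, gives
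\[
\frac{d}{dt}\left(\|z-\tilde z\|^2+\int^t|a_{out}-\tilde a_{out}|^2dt'\right)\le2\|z-\tilde z\|\,\|\mathcal R\| .
\]
Hence both $\|z-\tilde z\|$ and the $L^2$ error of the output are at most
\begin{equation}\label{eq:error}
\mathcal E=\int\|\mathcal R\|\,dt+\sum\|\textrm{jumps}\| .
\end{equation}

\subsection{Efficiency optimization for an arbitrary control waveform}\label{sec:general}

\noindent\textbf{Result 1.} \textit{For any distribution of $x$, any detunings and any pulses $f_w,f_r$ of any duration, the supremum of $\eta(f_w,f_r)$ over $\Omega(t)$ equals its value for an extended control field. It never exceeds
\begin{equation}\label{eq:opt}
\eta_{opt}=\left(\frac{2C}{1+2C}\right)^2,
\end{equation}
and for $\Delta=\delta=0$ it tends to $\eta_{opt}$ as the pulses become long.}

\medskip
We first show that a nonuniform control cannot do better than an extended one. Consider any readout from $z=(0,0,S_0)$ with $\|S_0\|=1$. Put $P_e=\langle P\rangle$ and $K=\Omega\langle\sqrt x\,S\rangle$. For $\epsilon>0$, define
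\[
\dot S_e=iK^*P_e/S_e^*,\qquad S_e(0)=\sqrt{1+\epsilon},\qquad \Omega_e=K/S_e .
\]
As long as $S_e\neq0$, the triple $(a,P_e,S_e)$ solves the equations for $x\equiv1$ with control $\Omega_e$. Comparing the two energy balances and using $|P_e|\le\|P\|$ gives $|S_e|^2\ge\epsilon+\|S\|^2$. Thus $S_e$ never vanishes and $\Omega_e$ is bounded. The extended memory therefore emits the same field from a spin wave of energy $1+\epsilon$. Letting $\epsilon\to0$, we see that the efficiency of readout into $f_r$ is at most $\eta_e(f_r)$, the supremum of the extended readout efficiency.

Writing is related to reading by time reversal~\cite{gorshkov07}. With respect to the bilinear form $aa'+\langle PP'\rangle+\langle SS'\rangle$, transposing the generator of \eref{eq:a}--\eref{eq:S} replaces $\Omega$ by $\Omega^*$. For a write window $[0,t_w]$ and any $S_0$, it follows that
\[
\langle S_0\,S(t_w)\rangle=\int_0^{t_w}a^{rev}_{out}(t_w-t)f_w(t)\,dt ,
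\]
where $a_{out}^{rev}$ is the field read from $S_0$ by the control $\Omega^*(t_w-t)$. So $\|S(t_w)\|^2\le\eta_e(\bar f_w)$, with $\bar f_w(t)=f_w^*(t_w-t)$, and
\begin{equation}
\eta(f_w,f_r)\le\eta_e(\bar f_w)\,\eta_e(f_r).
\end{equation}
The extended memory has a single spin mode, so the right-hand side is its supremum.

During readout, \eref{eq:a} gives $d|a|^2/dt\le-\kappa|a|^2+c\gamma\|P\|^2$. The emitted energy $2\kappa\int|a|^2dt$ is thus at most $c$ times the scattered energy $2\gamma\int\|P\|^2dt$. By \eref{eq:energy}, $\eta_e\le c/(1+c)$. The extended memory approaches this value for long pulses~\cite{gorshkov07}, as we also recover in sec.~\ref{sec:resonant}.

It remains to show that the nonuniform control can imitate any extended one. A pulse of phase $\varphi$ and area $\theta=\int|\Omega|dt$, taken alone, acts on $(P,S)$ as $\exp(i\theta\sqrt xJ_\varphi)$, where
\[
J_\varphi=\left(\begin{array}{cc}0&e^{i\varphi}\\e^{-i\varphi}&0\end{array}\right),\qquad
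Z=\left(\begin{array}{cc}1&0\\0&-1\end{array}\right).
\]
Following the idea of~\cite{pryor07}, take three pulses with areas $\theta,2\theta,\theta$ and phases $\varphi+\pi/2$, $\varphi+3\pi/2+\epsilon$, $\varphi+\pi/2$. We have $J_{\varphi+\epsilon}=e^{i\epsilon Z/2}J_\varphi e^{-i\epsilon Z/2}$ and $iJ_{\varphi+\pi/2}Z=J_\varphi$. The propagator of the triple is therefore exactly
\begin{equation}
e^{i\epsilon Z_+/2}e^{-i\epsilon Z_-/2},\qquad Z_\pm=\cos(2\theta\sqrt x)\,Z\pm\sin(2\theta\sqrt x)\,J_\varphi .
\end{equation}
Concatenate $n$ triples, the $l$th having $\theta=(2l-1)\pi/4$ and phase offset $\epsilon d_l$, where $d_l=4/[\pi(2l-1)]$. Let $B_n=\sum_{l\le n}d_l$. The product $U$ of these unitary factors satisfies
\begin{equation}\label{eq:composite}
\|U-1\|\le B_n\epsilon,\qquad \|U-1-i\epsilon q_nJ_\varphi\|\le(B_n\epsilon)^2/2,
\end{equation}
where
\[
q_n(x)=\sum_{l=1}^nd_l\sin[(2l-1)\pi\sqrt x/2].
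\]
The $q_n$ are partial Fourier sums of a square wave. They are uniformly bounded and converge to $1$ for $0<x\le1$. Hence $\|q_n-1\|\to0$ by dominated convergence.

Now let $z_e(t)$ be a write or read trajectory of the extended memory, with $\|z_e\|\le1$ and $|\Omega_e|\le\Omega_m$, on a window of length $t_f$. We regard its components as constant functions of $x$. Divide the window into steps of length $\tau$. At the start of each step apply the $n$ triples within a time $t_p<\tau$, choosing $\epsilon e^{i\varphi}=\int_{\rm step}\Omega_e\,dt$.

Let $U(t)$ and $U_e(t)$ be the propagators of the two control terms alone, counted from the start of the current step. Set $W=UU_e^{-1}$ and $\tilde z=Wz_e$. Since $W$ does not act on $a$, the trajectories $\tilde z$ and $z_e$ have the same output. Substituting $\tilde z$ in \eref{eq:a}--\eref{eq:S} leaves the residual $(MW-WM)z_e$, whose norm is at most $2\|M\|\,\|W-1\|$. Here $\|W-1\|\le2$ during the pulses, and $\|W-1\|\le(B_n+1)\Omega_m\tau$ after them.

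At the end of a step $\tilde z$ jumps back to $z_e$. There $\|U_e-1-i\epsilon J_\varphi\|\le(\Omega_m\tau)^2/2$, and $U_e^{-1}z_e$ is independent of $x$. By \eref{eq:composite}, the jump is at most $\epsilon\|q_n-1\|+(B_n^2+1)(\Omega_m\tau)^2/2$. Summing over the steps in \eref{eq:error},
\begin{equation}
\fl\frac{\mathcal E}{t_f}\le\Omega_m\|q_n-1\|+\frac{B_n^2+1}{2}\,\Omega_m^2\tau+2\|M\|(B_n+1)\Omega_m\tau+4\|M\|\frac{t_p}{\tau}.
\end{equation}
This is made arbitrarily small by choosing first $n$ large, then $\tau$ small, then $t_p$ small. Doing so in both windows reproduces the output of the extended memory to any accuracy, which proves Result~1.

\subsection{Slowly varying control fields}\label{sec:slow}

The pulses just used are much shorter than $1/\gamma$. We now turn to weak controls made of a few tones with a common smooth envelope,
\begin{equation}
\Omega(t)=\sqrt\gamma\,u(t)\sum_j\sqrt{\varrho_j}\,e^{-i\nu_jt},\qquad \nu_0=0,\quad\varrho_0=1,
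\end{equation}
where the $\nu_j$ are distinct. Both $u$ and $a_{in}$ are $T^{-1/2}$ times fixed smooth, compactly supported functions of $t/T$. The \textit{long-pulse limit} is $T\to\infty$. Define
\[
\gamma_j=\gamma+i(\Delta-\nu_j),\qquad\kappa_j=\kappa+i(\delta-\nu_j)+g_N^2/\gamma_j .
\]

As a trial solution we take $a=\sum_ja_je^{-i\nu_jt}$ and $P=\sum_jP_je^{-i\nu_jt}$, where $a_j$ and $P_j$ are the steady responses to a slow spin wave $\bar S$:
\[
a_j=\frac{\sqrt{2\kappa}\,a_{in}\delta_{j0}+ig_N\langle Q_j\rangle/\gamma_j}{\kappa_j},\qquad
P_j=\frac{Q_j+ig_Na_j}{\gamma_j},
\]
with $Q_j=i\sqrt{\gamma\varrho_jx}\,u\bar S$. We let $\bar S$ obey the non-oscillating part of \eref{eq:S},
\begin{equation}\label{eq:reduced}
\dot{\bar S}=-|u|^2A\bar S-b\,u^*a_{in}\sqrt x,\qquad A\bar S=\alpha x\bar S+\beta\sqrt x\,\langle\sqrt x\,\bar S\rangle,
\end{equation}
in which
\begin{equation}\label{eq:coeff}
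\alpha=\sum_j\frac{\varrho_j\gamma}{\gamma_j},\qquad
\beta=-\sum_j\frac{\varrho_j\gamma g_N^2}{\gamma_j^2\kappa_j},\qquad
b=\frac{\sqrt{2\kappa\gamma}\,g_N}{\gamma_0\kappa_0}.
\end{equation}
The other terms of \eref{eq:S} have the form $Y(t)e^{i\nu t}$, with $\nu\neq0$, $Y=O(T^{-1})$ and $\dot Y=O(T^{-2})$. We absorb each of them by adding $Ye^{i\nu t}/(i\nu)$ to $\bar S$. All residuals are then $O(T^{-3/2})$ and last for a time $O(T)$. By \eref{eq:error}, the trial solution is correct up to $O(T^{-1/2})$.

During readout the output at the carrier frequency is $-bu\langle\sqrt x\,\bar S\rangle$. The sidebands have an overlap $O(T^{-1})$ with any fixed smooth mode stretched to duration $T$. Let $h(t)$ be the integral of $|u|^2$ from $t$ to the end of writing, and $h'(t')$ its integral from the start of reading to $t'$. Solving \eref{eq:reduced} gives the carrier output
\begin{equation}\label{eq:kernel}
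a_{out}(t')=u(t')\int_wk(h'+h)\,u^*(t)f_w(t)\,dt,
\end{equation}
where $k(h)=b^2\langle\sqrt x\,e^{-Ah}\sqrt x\rangle$. Because $A$ is a rank-one perturbation of multiplication by $\alpha x$, the Laplace transform of $k$ is
\begin{equation}\label{eq:laplace}
\hat k(p)=\frac{b^2F(p)}{1+\beta F(p)},\qquad F(p)=\left\langle\frac{x}{p+\alpha x}\right\rangle .
\end{equation}

For $p>0$, choose the write and read envelopes in the familiar form~\cite{lukin00,gorshkov07}
\begin{equation}\label{eq:envelopes}
u_w=\frac{f_w(t)}{\sqrt{2p\int_{-\infty}^t|f_w|^2dt'}},\qquad
u_r=\frac{f_r(t)}{\sqrt{2p\int_t^\infty|f_r|^2dt'}} .
\end{equation}
Then $f_w=u_w\phi_p(h)$ and $f_r=u_r\phi_p(h')$, with $\phi_p(h)=\sqrt{2p}\,e^{-ph}$. Equation~\eref{eq:kernel} gives
\begin{equation}\label{eq:D}
\eta(f_w,f_r)=|D(p)|^2,\qquad D(p)=-2p\,\hat k'(p)=\frac{-2p\,b^2F'(p)}{[1+\beta F(p)]^2}.
\end{equation}
To keep the envelopes bounded, one adds a small constant to the integrals in \eref{eq:envelopes} and removes it after $T\to\infty$. Other pulse shapes follow by $L^2$ approximation, since the memory is a contraction by \eref{eq:energy}. Efficiencies in the long-pulse limit are understood in this sense.

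\subsection{Effect of the transverse profile on resonance}\label{sec:resonant}

The protocol of~\cite{zdd} has a single tone and $\Delta=\delta=0$. Let $\eta_{res}$ be its long-pulse efficiency, optimized over both envelopes. Here $\alpha=1$, $\beta=-c/(1+c)$ and $b^2=2c/(1+c)^2$. The operator $A$ is self-adjoint, and $A\ge x/(1+c)$ by the Cauchy-Schwarz inequality. The spectral theorem gives $k(h)=\int2ye^{-yh}\,m(dy)$ for a positive measure $m$ on $(0,1]$. Equation~\eref{eq:laplace} becomes
\begin{equation}\label{eq:m}
\int\frac{y\,m(dy)}{p+y}=\frac1{1+\chi(p)}-\frac1{1+c},\qquad\chi(p)=c\left\langle\frac p{p+x}\right\rangle .
\end{equation}
Letting $p\to0$ shows that $m$ has total mass $c/(1+c)$. The operator on $L^2(0,\infty)$ with kernel $k(h+h')$ is
\begin{equation}\label{eq:Gamma}
\Gamma=\int|\phi_y\rangle\langle\phi_y|\,m(dy).
\end{equation}
Its eigenfunctions are the temporal modes of the memory, in the sense of~\cite{nunn07}.

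\medskip
\noindent\textbf{Result 2.} \textit{For every input shape, $\eta_{res}=\lambda^2$, where $\lambda$ is the largest eigenvalue of $\Gamma$. The eigenvalues are nonnegative and sum to $2C/(1+2C)$. If the distribution of $x$ is fixed and bounded away from zero, then as $C\to\infty$
\begin{equation}\label{eq:ximinus}
\eta_{res}=\left(\frac{2\xi_-C}{1+2\xi_-C}\right)^2+O(C^{-2}),\qquad\xi_-=\frac{\langle x^{-1}\rangle^2}{\langle x^{-2}\rangle}.
\end{equation}}

Changing variables from $t$ to $h$ in \eref{eq:kernel} gives $\eta_{res}\le\lambda^2$. Since $k>0$, the leading eigenfunction $\phi$ is smooth and positive. The bound is reached by choosing $u_w=f_w/\phi(h)$ with $\int_h^\infty\phi^2=\int_{-\infty}^t|f_w|^2$, and by reading out completely. The sum rule is the trace of \eref{eq:Gamma}. For an extended control, $m$ is a point mass and $\lambda=c/(1+c)$. Any spread in $x$ divides this fixed total among several temporal modes.

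The variational principle and \eref{eq:Gamma} also give, for all $p>0$,
\begin{equation}\label{eq:sandwich}
D(p)^2\le\eta_{res}\le\Tr\Gamma^2=\int D(y)\,m(dy),\qquad D=\frac{4p\chi'}{(1+\chi)^2}.
\end{equation}

To obtain \eref{eq:ximinus}, suppose that $x\ge x_0>0$. For large $c$, $1+\chi(-y)$ has exactly one zero $y_1$ below $x_0$. It is given by $c\langle y_1/(x-y_1)\rangle=1$, so $y_1=1/(c\langle x^{-1}\rangle)+O(c^{-2})$. The residue of \eref{eq:m} shows that $m$ has a point mass $m_1$ there, with
\[
\frac1{m_1}=y_1\chi'(-y_1)=1+c\left\langle\frac{y_1^2}{(x-y_1)^2}\right\rangle=1+\frac1{\xi_-c}+O(c^{-2}).
\]
The remaining mass is $O(1/c)$ and lies at $y\ge x_0$. There $\langle\phi_{y_1}|\phi_y\rangle^2=4yy_1/(y+y_1)^2=O(1/c)$. Thus $m_1^2\le\lambda^2\le\Tr\Gamma^2=m_1^2+O(c^{-2})$, which completes the proof.

\subsection{Two-tone Raman control}\label{sec:raman}

Inverse moments appear in \eref{eq:ximinus} because the EIT dark state has $S\propto1/\sqrt x$, which favours the weakly lit atoms. A Raman transition instead creates $S\propto\sqrt x$. It also produces a position-dependent light shift, described by $\mathrm{Im}\,\alpha$. A second tone with the same profile can cancel this shift for all atoms at once.

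Take $\Delta_c\ge\Delta\ge\sqrt2\,g_N$ and set
\begin{equation}\label{eq:tones}
\nu_1=\Delta+\Delta_c,\qquad
\varrho_1=\frac{\Delta(\gamma^2+\Delta_c^2)}{\Delta_c(\gamma^2+\Delta^2)},\qquad
\delta=\frac{g_N^2\Delta}{\gamma^2+\Delta^2}.
\end{equation}
The two tones then lie on opposite sides of the atomic line, and the probe is resonant with the cavity as shifted by the atoms.

\medskip
\noindent\textbf{Result 3.} \textit{Let $\xi_+=\langle x\rangle^2/\langle x^2\rangle$ and $\zeta=c\gamma^2/(\gamma^2+\Delta^2)$. Use the tones \eref{eq:tones} and the envelopes \eref{eq:envelopes} with $p=\alpha\langle x^2\rangle/\langle x\rangle+|\beta|\langle x\rangle$. For any $C$, any distribution of $x$ and any pulse shapes, the long-pulse efficiency obeys
\begin{equation}\label{eq:raman}
\eta^{-1/2}\le1+\zeta+(1+\zeta)^2\left[\frac{1+\Delta/\Delta_c}{2\xi_+C}+\frac{\kappa\Delta}{\Delta_c^2}\right].
\end{equation}
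As $\Delta\to\infty$ and $\Delta_c/\Delta\to\infty$, this becomes $\eta\ge[2\xi_+C/(1+2\xi_+C)]^2$.}

\medskip
With \eref{eq:tones} we have $\kappa_0=\kappa(1+\zeta)$. Also
\[
\mathrm{Im}\,\kappa_1\le 2g_N^2/\Delta-\Delta-\Delta_c\le-\Delta_c .
\]
The coefficients \eref{eq:coeff} therefore satisfy
\begin{equation}\label{eq:values}
\fl\alpha=\frac\zeta c\left(1+\frac\Delta{\Delta_c}\right),\qquad
|b|^2=\frac{2\zeta}{(1+\zeta)^2},\qquad
|\beta|\le\frac\zeta{1+\zeta}+\frac{\zeta\kappa\Delta}{\Delta_c^2}.
\end{equation}
In particular, $\alpha$ is real and positive. The Cauchy-Schwarz and Jensen inequalities for the weight $x/\langle x\rangle$ then give
\[
-F'\ge\frac{F^2}{\langle x\rangle},\qquad F\ge\frac{\langle x\rangle}{p+\alpha\langle x^2\rangle/\langle x\rangle}.
\]
Inserting these in \eref{eq:D}, together with $|1+\beta F|\le1+|\beta|F$, we find
\[
|D(p)|\ge\frac{2p|b|^2\langle x\rangle}{\left(p+\alpha\langle x^2\rangle/\langle x\rangle+|\beta|\langle x\rangle\right)^2}
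=\frac{|b|^2}{2(\alpha/\xi_++|\beta|)}
\]
for the stated $p$. Substituting \eref{eq:values} yields \eref{eq:raman}. The term $\Delta/\Delta_c$ accounts for spontaneous scattering from the second tone.

\section{Results for ion Coulomb crystals}\label{sec:results}

\subsection{Physical system and parameters}

As in~\cite{zdd}, we take a uniform cylinder of $^{40}$Ca$^+$ ions of radius $R$, with $\Psi_c=\Psi_p$, waist $w_p=37\ \mu$m and $(\kappa,\gamma)=2\pi\times(1.5,11.3)$~MHz. The cooperativity of a wide crystal is denoted by $C_\infty$, and we use the value $C_\infty=16.7$ quoted there. For the two-tone control we choose $\Delta=2\pi\times2$~GHz and $\Delta_c=2\pi\times100$~GHz, so that $\zeta\simeq1.07\times10^{-3}$.

Our numbers are evaluations of the formulae above in the long-pulse limit. Those of~\cite{zdd} come from simulations with $T=2\ \mu$s. At that duration their extended-control efficiency is within $0.001$ of its long-pulse value.

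\subsection{Results for the TEM$_{00}$ mode}

For $\Psi_p=\exp(-r^2/w_p^2)$, the weight $\Psi_p^2\,r\,dr$ is proportional to $|dx|$. So $x$ is uniform on $[x_0,1]$, with $x_0=\exp(-2R^2/w_p^2)$, and $C=(1-x_0)C_\infty$. The effective cooperativities of the two slow protocols are
\begin{equation}\label{eq:Ceff}
\xi_-C=C_\infty\frac{x_0\ln^2x_0}{1-x_0},\qquad
\xi_+C=\frac34\,C_\infty\frac{(1-x_0^2)^2}{1-x_0^3}.
\end{equation}

The first is largest when $\ln(1/x_0)=2(1-x_0)$. This gives $x_0=0.203$, $R=0.89\,w_p$ and $\xi_-C=0.648\,C_\infty$. The leading term of \eref{eq:ximinus} is then $0.914$, in agreement with the maximum of $0.914$ found near $R=0.95\,w_p$ in~\cite{zdd}.

For a wide crystal ($x_0=0$), $\xi_-$ vanishes and the resonant protocol obeys a different law:
\begin{equation}\label{eq:log}
1-\eta_{res}=\frac{2+o(1)}{\ln C}\qquad(C\to\infty).
\end{equation}
To prove this, note that $\chi=cp\ln(1+1/p)$, which is the logarithmic susceptibility of~\cite{dantan12}. Hence
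\[
D=(1-\mu^2)\left(1-\frac1\ell\right),\qquad\mu=\frac{1-\chi}{1+\chi},\qquad\ell=(1+p)\ln(1+1/p)>1 .
\]
Put $p=s/(c\ln c)$. Then $\chi\to s$ and $\ell/\ln c\to1$, locally uniformly in $s>0$. At $s=1$ we have $\mu=O(\ln\ln c/\ln c)$. The lower bound in \eref{eq:sandwich} therefore gives $\eta_{res}\ge1-(2+o(1))/\ln c$.

For the converse, Stieltjes inversion of \eref{eq:m} gives, for $0<y<1$, the density
\[
\frac{dm}{dy}=\frac{c}{\{1-cy\ln[(1-y)/y]\}^2+(\pi cy)^2}.
\]
In the variable $s=yc\ln c$, the density of $m$ multiplied by $\ln c$ tends to $(1-s)^{-2}$ for $s\neq1$. Moreover, \eref{eq:m} shows that $\int p\,(p+y)^{-1}m(dy)=\chi/(1+\chi)$, which tends to $s/(1+s)$ at $p=s/(c\ln c)$. By the continuity theorem for Stieltjes transforms, $m$ converges to a unit mass at $s=1$. Since $m$ has mass below one, the upper bound in \eref{eq:sandwich} gives
\[
(1-\eta_{res})\ln c\ \ge\ \ln c\int\mu^2\,dm+\int(1-\mu^2)\frac{\ln c}{\ell}\,dm .
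\]
By Fatou's lemma, the lower limit of the first term is at least $\int_0^\infty(1+s)^{-2}ds=1$. That of the second is at least $1$, because $m$ concentrates at $s=1$. This proves \eref{eq:log}.

The formulae can again be compared with~\cite{zdd}. For the hyperbolic secant input used there, \eref{eq:envelopes} gives their control pulse with amplitude prefactor $[p(1+c)]^{-1/2}$. Taking $p=0.005$ and $c=33.4$, we obtain a prefactor $2.41$ and the lower bound $\eta_{res}\ge D^2\simeq0.655$. The simulated values are $2.45$ and $0.667$.

The two-tone protocol behaves differently. The logarithmic derivative of $\xi_+C$ with respect to $x_0$ is
\[
\frac{3x_0^2}{1-x_0^3}-\frac{4x_0}{1-x_0^2}<0 ,
\]
so $\xi_+C$ increases monotonically with the radius. It exceeds the best resonant value for every $R\ge0.8\,w_p$ and tends to $3C_\infty/4$. For a wide crystal and our detunings, \eref{eq:raman} gives $\eta^{-1/2}\le1.0419$, that is, $\eta\ge0.921$. The far-detuned limit of the bound is $0.925$. Table~\ref{tab:summary} collects the results.

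\begin{table}[h]
\caption{\label{tab:summary}Efficiency in the TEM$_{00}$ mode. The efficiencies in the first two rows are the simulated values of~\cite{zdd}. All other entries are derived here. The two-tone loss refers to the far-detuned limit.}
\begin{indented}
\item[]\begin{tabular}{llll}
\br
Control & Radius & Loss at large $C_\infty$ & $\eta$ at $C_\infty=16.7$\\
\mr
Slow, resonant & wide & $2/\ln C_\infty$ & $0.667$\\
Slow, resonant & optimized & $1.54/C_\infty$ & $0.914$\\
Slow, two tones & wide & $\le4/(3C_\infty)$ & $\ge0.921$\\
Unrestricted & wide & $1/C_\infty$ & $0.943$\\
\br
\end{tabular}
\end{indented}
\end{table}

The two-tone control needs only moderate fields. For the $2\ \mu$s pulse of~\cite{zdd}, \eref{eq:envelopes} gives peak Rabi frequencies of about $2\pi\times57$~MHz and $2\pi\times0.4$~GHz, compared with $2\pi\times19$~MHz on resonance. The cancelled light shift accumulates about $20$~rad in that time, which suggests that the intensity ratio should be stable to about one per cent.

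The tone spacing is close to eight free spectral ranges of the $11.8$~mm cavity, so the second tone could enter through another longitudinal resonance with the same transverse profile. This relies on the longitudinal averaging assumed in~\cite{zdd}. It also requires that the Raman sideband of this tone avoid the cavity resonances, for example by means of a Zeeman splitting much larger than $\kappa$.

\subsection{Higher-order modes}

Results 1 and 3 hold for every mode, including modes with nodes. For the Laguerre-Gauss mode LG$_{0l}$ we have $x\propto v^le^{-v}$, with $v=2r^2/w_p^2$. Using $\int_0^\infty v^{nl}e^{-nv}dv=(nl)!/n^{nl+1}$, we find for a wide crystal
\begin{equation}
\xi_+=\frac{3^{3l+1}\,[(2l)!]^2}{4^{2l+1}\,l!\,(3l)!}.
\end{equation}
This equals $3/4$ for $l=0$ and $27/32$ for $l=1$, and tends to $\sqrt3/2$ for large $l$.

For the LG$_{01}$ mode studied in~\cite{zdd}, the node on the axis makes $\langle x^{-2}\rangle$ diverge, so $\xi_-=0$ at every finite radius. The two-tone protocol is insensitive to this node. Equation~\eref{eq:raman} gives $\eta\ge0.929$ for a wide crystal, and the unrestricted optimum is again $0.943$.

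\section{Conclusion}\label{sec:conclusion}

Within the linear three-level model, sharing a cavity mode between control and probe does not lower the optimal memory efficiency, whatever the mode, the ensemble shape or the pulse duration. The optimal radius found in~\cite{zdd} is a feature of slow resonant control, which is limited by the inverse moments of the control intensity. A light-shift-compensated Raman control depends on the direct moments instead. In a wide Gaussian-mode crystal it turns a loss of order $1/\ln C$ into one of order $1/C$, and it outperforms the resonant protocol at its best radius.

Two limitations should be kept in mind. Our construction for Result~1 approaches the supremum only as the peak power and bandwidth of the control grow without bound, so it settles a question of principle. Result~3 uses moderate fields, but is proved in the long-pulse limit and omits additional atomic levels and cavity modes. Whether any weak, slowly varying control can retain more than three quarters of the cooperativity in a Gaussian mode remains open.

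\end{document}
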